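\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\sm{\setminus}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Entropy, expansion and the price of a seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Entropy inequality, expansion, Cheeger constant, factor-of-IID,
submodularity, principal partition}
\subjclass[2020]{94A17, 60K35, 37A50}

\begin{abstract}
Cs\'oka, Harangi and Vir\'ag proved that, for functions of independent random
seeds, a sum of joint entropies is at least an expansion constant times the sum
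of the individual entropies. We give a simpler proof.

If seeds are sold at price $t$ each, then every variable has a canonical finite
set of seeds worth buying. This set grows when the variable is refined, and the
integral of its size over $t$ is the entropy. The inequality follows by double
counting.

With mass transport in place of double counting, the same argument covers all
finite-valued factor-of-IID processes over unimodular quasi-transitive actions.
The seeds are never ordered, and no approximation by block factors is needed.
\end{abstract}

\maketitle

\section{Introduction}

Entropy inequalities are among the main tools for showing that a random
structure cannot be produced by a local algorithm. The basic example is the
\emph{edge-vertex inequality} on the regular tree. It originates in the work of
Bollob\'as \cite{bollobas} on random regular graphs and of Bowen \cite{bowen}
on free group actions, and it was first proved by counting in random finite
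models; see \cite{bsz,rahman}.

Cs\'oka, Harangi and Vir\'ag \cite{chv} showed that the source of this
inequality is expansion, and they extended it to weighted hypergraphs and to
unimodular group actions. The purpose of this note is to derive both extensions
from one short lemma, which turns entropies into sizes of sets.

\subsection{The setup}

We are given independent random variables $Z_i$, $i \in J$, called \emph{seeds},
and random variables $X_v$, $v \in V$, each taking finitely many values. Every
seed comes with a set $W_i \subseteq V$ of vertices that have access to it, and
\begin{equation} \label{eq:access}
X_v \mbox{ is a measurable function of } (Z_i \,:\, v \in W_i) .
\end{equation}
We write $X_U = (X_v)_{v \in U}$ and $Z_S = (Z_i)_{i \in S}$, and $H$ stands
for Shannon entropy.

\subsection{The finite version}

For regular graphs the result reads as follows. Here $\partial W$ is the set of
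edges having exactly one endpoint in $W$.

\begin{introthm}[\cite{chv}] \label{thm:regular}
Let $(V,E)$ be a finite $d$-regular graph and let $J$ be finite.
If \eqref{eq:access} holds, then
$$ \sum_{\{u,v\} \in E} H(X_u,X_v) \geq
\frac12 \Big( d + \min_{i \in J;\ \emptyset \neq W \subseteq W_i}
\frac{|\partial W|}{|W|} \Big) \sum_{v \in V} H(X_v) .$$
\end{introthm}

The full statement, with arbitrary weighted hyperedges and the sharp constant,
is Theorem \ref{thm:finite} below.

\subsection{Factor-of-IID processes}

Now let a group $\Ga$ act on a countable set $V$, and take one seed $Z_u$,
uniform on $[0,1]$, for each $u \in V$. A \emph{$\Ga$-factor-of-IID process}
with finite state space $M$ is the image $X$ of $Z$ under a measurable
$\Ga$-equivariant map $[0,1]^V \to M^V$. Unimodularity is recalled in
Section \ref{sec:general}.

\begin{introthm}[\cite{chv}] \label{thm:fiid}
Let $G$ be a unimodular transitive graph of degree $d$, and let $X$ be an
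$\Aut(G)$-factor-of-IID process with finite state space. For every vertex $o$,
$$ \sum_{o' \sim o} H(X_o,X_{o'}) \geq
\Big( d + \inf_{0<|W|<\infty} \frac{|\partial W|}{|W|} \Big) H(X_o) .$$
\end{introthm}

On the $d$-regular tree the infimum is $d-2$, and this is the edge-vertex
inequality. The full statement, for quasi-transitive actions and weighted
hyperedges, is Theorem \ref{thm:general} below.

\subsection{Proof method}

Imagine that we want to learn a function $Y$ of the seeds. We pay $t$ for each
seed that we look at, and we also pay for the entropy that remains. Let $S_t(Y)$
be the smallest set $S$ minimizing the total cost $H(Y \mid Z_S) + t|S|$. Then
$$ H(Y) = \int_0^\infty |S_t(Y)| \, \mathrm{d}t
\qquad \mbox{and} \qquad
S_t(X_U) \supseteq \bigcup_{v \in U} S_t(X_v) .$$
So it is enough to compare sizes of sets at one price $t$, and that comparison
is exactly what expansion provides.

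The proof in \cite{chv} is, to our knowledge, the only earlier one for general
graphs. It orders the seeds, writes each entropy as a telescoping sum of
information gains, and splits the resulting real-valued functions on $V$ into
indicators. A fixed order breaks the symmetry, so in the infinite setting the
argument is run again with random orders of balls, coupled where the balls
overlap. This settles block factors on transitive graphs. Other factors are
reached by approximation, and the quasi-transitive case is left to the reader.

Here a single integral replaces both the telescoping sum and the splitting. In
the finite setting, where the original proof is already short, this is a
moderate saving. The larger saving is in the infinite setting. Since $S_t(Y)$
involves no choices, it inherits every symmetry of the process, and it is finite
even if $Y$ depends on infinitely many seeds. The random orders, their coupling
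and the block approximation therefore all disappear. We do not recover the
variant for arbitrary concave uncertainty functions \cite[Section 4]{chv},
because we use submodularity and not just concavity.

\subsection{Earlier work}

The tools we use are known. For finitely many independent variables, the same
optimization problem was studied by Chan, Al-Bashabsheh, Zhou and Liu
\cite{chan} as a method of feature selection. Its solutions, and the piecewise
linear dependence of the optimum on $t$, belong to the theory of \emph{principal
partitions} of submodular functions \cite{fujishige80,fujishige09}. Our proof
that the optimal set is monotone in $Y$ is the lattice argument of Topkis
\cite{topkis}. The final count appears in the second ending of the proof of
\cite[Theorem 2.5]{chv}, for variables that are lists of independent bits.
What we add is the observation that the optimal sets reduce the general
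inequality to this count, and do so equivariantly.

As noted in \cite{cmp}, the random orders of \cite{chv} resemble the
construction of the Shapley value. Shapley values and ordered information gains
also underlie the recent papers \cite{hrt,pk} on local coordination. In that
language, we use the egalitarian solution of Dutta and Ray \cite{dr} instead.

\subsection*{Outline of the paper}
Section \ref{sec:finite} contains the lemma and the finite inequality.
Section \ref{sec:unimodular} treats infinite systems and ends with two
corollaries that need no mass transport. The textbook facts about entropy that
we use are listed in the Appendix. No result of \cite{chv} is assumed, and
theorem numbers in \cite{chv} refer to the arXiv version.

\section{Finite setting} \label{sec:finite}

In this section $V$ and $J$ are finite.

\subsection{The seeds worth buying}

By an \emph{output} we mean a measurable function of the seeds that takes
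finitely many values.

\begin{definition} \label{def:cost}
For an output $Y$ and a price $t>0$, the \emph{cost} of a finite set
$S \subseteq J$ is
$$ c_t(Y,S) = H(Y \mid Z_S) + t|S| .$$
Among the sets of least cost, let $S_t(Y)$ be one with the fewest elements.
\end{definition}

\begin{example*}
If $Y$ is the parity of $n$ seeds that are fair bits, then $S_t(Y)$ consists of
all $n$ of them for $t < (\log 2)/n$, and it is empty for larger $t$.
\end{example*}

We need one form of the submodularity of entropy. Let $Y'$ be a function of $Y$,
and let $A, B \subseteq J$. Since $Z_{A \sm B}$ is independent of $Z_B$, the
chain rule and data processing give
\begin{equation} \label{eq:submod}
\begin{split}
H(Y' \mid Z_{A \cap B}) - H(Y' \mid Z_A)
&= I(Z_{A \sm B} \,;\, Y', Z_{A \cap B}) \\
&\leq I(Z_{A \sm B} \,;\, Y, Z_B)
= H(Y \mid Z_B) - H(Y \mid Z_{A \cup B}) .
\end{split}
\end{equation}

\begin{lemma} \label{lem:main}
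For every output $Y$ the following hold.
\begin{enumerate}[\upshape (a)]
\item $H(Y) = \int_0^\infty |S_t(Y)| \, \mathrm{d}t$.
\item If $Y'$ is a function of $Y$, then $S_t(Y') \subseteq S_t(Y)$.
\item If $Y$ is a function of $Z_K$ for some $K \subseteq J$, then
$S_t(Y) \subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The least cost $f(t) = \min_S c_t(Y,S)$ is a minimum of finitely many affine
functions of $t$, and its slope is $|S_t(Y)|$ except at finitely many points.
We have $f(0)=0$ (buy everything) and $f(t) = H(Y)$ for $t \geq H(Y)$
(buy nothing).

(b) Put $A = S_t(Y')$ and $B = S_t(Y)$. By \eqref{eq:submod} and the optimality
of $B$,
$$ c_t(Y',A \cap B) - c_t(Y',A) \leq c_t(Y,B) - c_t(Y,A \cup B) \leq 0 .$$
So $A \cap B$ also has least cost for $Y'$. It cannot be smaller than $A$,
hence $A \subseteq B$.

(c) By independence $H(Y \mid Z_{S \cap K}) = H(Y \mid Z_S)$, so discarding a
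seed outside $K$ lowers the cost.
\end{proof}

Applied with $Y'=Y$, the proof of (b) shows that any two candidates for $S_t(Y)$
contain each other. Thus $S_t(Y)$ is unique.

\subsection{The inequality for weighted hypergraphs}

Let every $U \subseteq V$ carry a weight $\alpha_U \geq 0$. For $W \subseteq V$
we denote the total weight of the sets meeting $W$ by
$$ \alpha(\overline{W}) = \sum_{U :\, U \cap W \neq \emptyset} \alpha_U .$$

\begin{theorem}[{\cite[Theorem 2.5]{chv}}] \label{thm:finite}
If \eqref{eq:access} holds, then
$$ \sum_{U \subseteq V} \alpha_U H(X_U) \geq \beta \sum_{v \in V} H(X_v)
\mbox{, where } \beta = \min_{i \in J;\ \emptyset \neq W \subseteq W_i}
\frac{\alpha(\overline{W})}{|W|} .$$
For given weights and sets $W_i$, no larger constant is valid.
\end{theorem}

\begin{proof}
Fix $t$, and let $W_i^t = \{ v : i \in S_t(X_v) \}$ be the set of vertices that
buy seed $i$. By Lemma \ref{lem:main}(c) we have $W_i^t \subseteq W_i$, and by
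(b) we have $i \in S_t(X_U)$ whenever $U$ meets $W_i^t$. Therefore
$$ \sum_{U} \alpha_U |S_t(X_U)| \geq \sum_i \alpha\big(\overline{W_i^t}\big)
\geq \beta \sum_i |W_i^t| = \beta \sum_v |S_t(X_v)| .$$
Integrating over $t$ gives the inequality, by (a).

Sharpness is seen as in \cite{chv}. If $W \subseteq W_i$ attains the minimum,
let $Z_i$ be a fair bit, and let $X_v = Z_i$ on $W$ and $X_v = 0$ elsewhere.
Then both sides equal $\alpha(\overline{W}) \log 2$.
\end{proof}

Theorem \ref{thm:regular} is the case where the edges have weight $1$ and all
other sets have weight $0$. Indeed, in a $d$-regular graph this choice gives
\begin{equation} \label{eq:regular}
\alpha(\overline{W}) = \tfrac12 \big( d|W| + |\partial W| \big) .
\end{equation}

\section{Unimodular setting} \label{sec:unimodular}

\subsection{Infinitely many seeds}

Definition \ref{def:cost} needs no change when $J$ is infinite. We only have to
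check that the least cost is attained.

\begin{lemma} \label{lem:countable}
If $J$ is countable, then $S_t(Y)$ exists and is unique, and
Lemma \ref{lem:main} remains true.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose a finite $K$ with $H(Y \mid Z_K) < \eps$.
By \eqref{eq:submod} with $Y'=Y$, $A=S$ and $B=K$,
$$ H(Y \mid Z_{S \cap K}) - H(Y \mid Z_S) < \eps .$$
So for $t \geq \eps$ any finite $S \not\subseteq K$ costs more than $S \cap K$,
and we are minimizing over the finitely many subsets of $K$. Hence $S_t(Y)$
exists. Uniqueness, (b) and (c) follow as before, and the proof of (a) gives
$\int_\eps^\infty |S_t(Y)| \, \mathrm{d}t = H(Y) - f(\eps)$. Finally,
$0 \leq f(t) \leq \eps + t|K|$ for all $t>0$. As $\eps$ is arbitrary,
$f(t) \to 0$ when $t \to 0$, which proves (a).
\end{proof}

Let $X$ be a $\Ga$-factor-of-IID process on $V$ with finite state space. The
joint law of $X$ and $Z$ is $\Ga$-invariant, so
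$c_t(X_{\ga U}, \ga S) = c_t(X_U,S)$ for all finite $U,S \subseteq V$.
By uniqueness,
\begin{equation} \label{eq:equiv}
S_t(X_{\ga U}) = \ga S_t(X_U) \quad \mbox{for all } \ga \in \Ga .
\end{equation}

\subsection{The general theorem} \label{sec:general}

Suppose that $\Ga$ has finitely many orbits on $V$, and let $\mu$ be a
probability measure on the set of orbits. We write $\E_\mu$ for the average of a
$\Ga$-invariant function of $o \in V$, with the orbits weighted by $\mu$. The
action satisfies the \emph{Mass-Transport Principle} if
\begin{equation} \label{eq:mtp}
\E_\mu \sum_{v \in V} g(o,v) = \E_\mu \sum_{v \in V} g(v,o)
\end{equation}
for every $g \colon V \times V \to [0,\infty]$ such that
$g(\ga u, \ga v) = g(u,v)$ for all $\ga, u, v$. A transitive graph $G$ is
\emph{unimodular} if this holds for $\Ga = \Aut(G)$.

The next result is \cite[Theorem 3.3]{chv}, except that we do not require the
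sets $W_u$ to be finite or the weights to be locally finite. We use the
convention $0 \cdot \infty = 0$.

\begin{theorem} \label{thm:general}
Assume \eqref{eq:mtp}, and let $\alpha_U \geq 0$ be $\Ga$-invariant weights on
the finite subsets of $V$. Let $X$ be a $\Ga$-factor-of-IID process with finite
state space. For each $u \in V$ let $W_u \subseteq V$ be such that every $X_v$
with $v \notin W_u$ is a function of the seeds other than $Z_u$. Then
$$ \E_\mu \sum_{U \ni o} \frac{\alpha_U}{|U|} H(X_U) \geq \beta \, \E_\mu H(X_o)
\mbox{, where } \beta = \inf_{\substack{u \in V;\ W \subseteq W_u \\
0<|W|<\infty}} \frac{\alpha(\overline{W})}{|W|} .$$
\end{theorem}

\begin{proof}
Fix $t$. As before, $W_u^t = \{ v : u \in S_t(X_v) \}$ is contained in $W_u$,
and $u \in S_t(X_U)$ whenever $U$ meets $W_u^t$. By \eqref{eq:equiv}, we may
apply \eqref{eq:mtp} to the functions
$$ g_1(v,u) = \ind\{ u \in S_t(X_v) \} \quad \mbox{and} \quad
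g_2(v,u) = \sum_{U \ni v} \frac{\alpha_U}{|U|} \ind\{ u \in S_t(X_U) \} .$$
The first gives $\E_\mu |W_o^t| = \E_\mu |S_t(X_o)| < \infty$, so $W_o^t$ is
finite on every orbit of positive measure. The second then gives
\begin{align*}
\E_\mu \sum_{U \ni o} \frac{\alpha_U}{|U|} |S_t(X_U)|
&= \E_\mu \sum_{U :\, o \in S_t(X_U)} \alpha_U
\geq \E_\mu \, \alpha\big(\overline{W_o^t}\big) \\
&\geq \beta \, \E_\mu |W_o^t| = \beta \, \E_\mu |S_t(X_o)| .
\end{align*}
All terms are nonnegative, so we can integrate over $t$ term by term and use
Lemma \ref{lem:main}(a).
\end{proof}

To obtain Theorem \ref{thm:fiid}, give weight $1$ to the edges, take $W_u = V$,
and use \eqref{eq:regular}. If $X_v$ depends only on the seeds within distance
$R$ of $v$, we may take $W_u$ to be the ball of radius $R$ around $u$. This
gives the finite-radius version \cite[Theorem 3.1]{chv}.

\subsection{Corollaries}

We close with two consequences of Lemma \ref{lem:main} that do not use
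\eqref{eq:mtp}. The first is the inequality for Cayley graphs.

\begin{theorem}[{\cite[Theorem 3.4]{chv}}]
Let a countable group $\Ga$ with identity $e$ act on itself from the left, and
let $\alpha_\sigma \geq 0$ be weights on a finite set $\Sigma \subseteq \Ga$.
Every $\Ga$-factor-of-IID process with finite state space satisfies
$$ \sum_{\sigma \in \Sigma} \alpha_\sigma H(X_e,X_\sigma) \geq \beta H(X_e)
\mbox{, where } \beta = \inf_{0<|W|<\infty}
\frac{\sum_{\sigma \in \Sigma} \alpha_\sigma |W \cup \sigma W|}{|W|} .$$
\end{theorem}

\begin{proof}
Put $W = S_t(X_e)$. By \eqref{eq:equiv} and Lemma \ref{lem:main}(b), the set
$S_t(X_e,X_\sigma)$ contains $W \cup \sigma W$. So
$\sum_\sigma \alpha_\sigma |S_t(X_e,X_\sigma)| \geq \beta |S_t(X_e)|$, and we
integrate.
\end{proof}

The second identifies the best constant for a single hyperedge under any
transitive action, unimodular or not. For the regular tree this question is
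discussed in \cite[Section 3.3]{chv}, and our extremal processes are modelled on
the example from \cite[Section 5.1]{gh} that is used there.

\begin{theorem}
Let $\Ga$ act transitively on a countable set $V$, let $o \in V$, and let
$U \subseteq V$ be finite and nonempty. The largest $c$ such that
$H(X_U) \geq c H(X_o)$ for all $\Ga$-factor-of-IID processes with finite state
space is
$$ c = \inf \frac{ \big| \bigcup_{v \in U} S_v \big| }{ |S_o| } ,$$
where the infimum is over all families $(S_v)_{v \in V}$ of finite nonempty
subsets of $V$ with $S_{\ga v} = \ga S_v$ for all $\ga$ and $v$.
\end{theorem}

\begin{proof}
By \eqref{eq:equiv}, the sets $S_t(X_v)$ either form such a family or are all
empty. Lemma \ref{lem:main}(b) thus gives $|S_t(X_U)| \geq c |S_t(X_o)|$, and we
integrate.

Conversely, given a family $(S_v)$ and a positive integer $N$, let $X_v$ be the
multiset of the numbers $\lceil N Z_u \rceil$, $u \in S_v$. Then
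$$ H(X_U) \leq \Big| \bigcup_{v \in U} S_v \Big| \log N \quad \mbox{and} \quad
H(X_o) \geq |S_o| \log N - \log (|S_o|!) .$$
Letting $N \to \infty$ shows that $c$ cannot be increased.
\end{proof}

\section{Appendix}

\subsection*{Entropy and mutual information}

The seeds need not be discrete, so we recall the standard definitions in that
generality; see \cite{gray}. If $Y$ takes finitely many values and $C$ is
arbitrary, then
$$ H(Y \mid C) = - \E \sum_y \P(Y=y \mid C) \log \P(Y=y \mid C) .$$
The mutual information $I(T;C)$ is the supremum of $H(T') + H(C') - H(T',C')$
over finite-valued measurable functions $T'$ of $T$ and $C'$ of $C$. It vanishes
if $T$ and $C$ are independent. We used three facts.

\begin{itemize}
\item \emph{Data processing:} $I(T;C') \leq I(T;C)$ if $C'$ is a measurable
function of $C$.
\item \emph{Chain rule:}
$I(T;Y,C) = I(T;C) + H(Y \mid C) - H(Y \mid C,T)$ if $Y$ takes finitely many
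values.
\item \emph{Continuity:} if $Y$ is an output and the finite sets $K_n$ increase
to $J$, then $H(Y \mid Z_{K_n}) \to 0$. This holds because
$\P(Y=y \mid Z_{K_n}) \to \ind\{Y=y\}$ almost surely, by martingale convergence.
\end{itemize}

The first two give \eqref{eq:submod}, and the third provides the set $K$ in
Lemma \ref{lem:countable}.

\end{document}
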